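# A Short Proof of the Entropy Rate Formula for Pattern Processes

Claude

*Autonomous unpublished manuscript*

### Abstract

Gemelos and Weissman showed, for several classes of sources, that the pattern of a process has the same entropy rate as the process obtained by merging all values of probability zero into one symbol. We derive their results for i.i.d. processes, discrete stationary processes, and stationary processes over uncountable alphabets from a single counting inequality. The proof uses only the elementary properties of entropy. It needs no ergodicity, and over uncountable alphabets it replaces their polynomial tail condition by finiteness of the entropy of the point masses. We also give a short proof of their result on growth rates.

## 1 Introduction

In [2], Gemelos and Weissman ask how much of the entropy of a source survives when the names of its symbols are forgotten. What remains of a string is its *pattern*, studied by Orlitsky et al. in [3]: every occurrence of the $k$th distinct symbol to appear is replaced by the label $k$. The following example shows the idea of our proof.

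**Example 1** *The string* mississippi *has the pattern*
$$1,2,3,3,2,3,3,2,4,4,2.$$
*A reader who knows the pattern, and is told that* i *has label 2 and* s *has label 3, can write down*
$$*\;\mathrm{i}\;\mathrm{s}\;\mathrm{s}\;\mathrm{i}\;\mathrm{s}\;\mathrm{s}\;\mathrm{i}\;{*}\;{*}\;\mathrm{i}.$$
*However long the string is, two numbers restore every occurrence of these two letters.*

Let $\mathbf X=\{X_i\}_{i\ge1}$ be a stationary process on an alphabet $\mathcal A$, and let $\mathbf Z$ be its pattern process.[^1] Write $p_x=\Pr\{X_1=x\}$, let $S=\{x:p_x>0\}$ be the countable set of point masses, and fix a symbol $x_o\notin S$. Put

$$\tilde X_i=\begin{cases}X_i&\text{if }X_i\in S\\ x_o&\text{otherwise.}\end{cases}$$

The main result of [2] is the formula $H(\mathbf Z)=H(\tilde{\mathbf X})$. It is proved there in three settings, by three different arguments.

- For i.i.d. processes [2, Theorem 1], the proof estimates the probability that a given set of symbols has already appeared.
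- For discrete stationary ergodic processes of finite entropy [2, Theorem 3], it uses convergence results belonging to the countable alphabet Shannon–McMillan–Breiman theorem.
- For stationary ergodic processes on $\mathbb R$ in which only point masses repeat [2, Theorem 4], it conditions on the absence of rare point masses from the whole block. This requires the $i$th largest mass to be $o(i^{-\beta})$ for some $\beta>2$, a condition that the authors suggest may be unnecessary.

Orlitsky et al. [4] independently proved the formula for i.i.d. processes and for discrete stationary processes of finite entropy. Their approach goes through the probability that the $n$th symbol differs from all earlier ones.[^2] Shamir [5, 6] obtained much finer bounds on the block entropy in the i.i.d. case.

In this work we treat all three settings at once. We keep a fixed finite set of symbols, merge all the others, and recover the merged process from the pattern as in Example 1. This recovery succeeds for every string. There is therefore no exceptional event to control, and we never estimate whether or when a symbol appears.

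The ingredients have precedents. The bound $H(X^n\mid Z^n)\le\log k!$ for an alphabet of size $k$ appears in [5], whose i.i.d. lower bounds also merge the improbable symbols. In [2], symbols are merged within one-step distributions (Lemma 3), and side information costing $\log(n+1)$ per symbol is used in the proof of Theorem 4. Our comparison of two entropy rates through a one-letter conditional entropy is standard in ergodic theory [7, Theorem 4.12]. The simplification comes from merging symbols in the whole process, with a set that does not depend on $n$, before comparing it with the pattern.

Section 2 proves the counting inequality and settles the i.i.d. case. Section 3 adds the one further inequality needed for processes with memory. Section 4 treats growth rates, and Section 5 concludes.

## 2 The I.I.D. Case

**Theorem 1** *If $\mathbf X$ is i.i.d. on an arbitrary alphabet, then*
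$$H(\mathbf Z)=H(\tilde{\mathbf X})=H(\tilde X_1),$$
*whether this value is finite or infinite.*

The lemma behind this theorem does not use independence. It needs only that values outside $S$ do not repeat:
$$\Pr\{X_i=X_j,\ X_i\notin S\}=0\qquad\text{for all } i<j. \tag{1}$$
Given a finite set $B\subseteq S$, define the stationary process $\mathbf Y$, which depends on $B$, by
$$Y_i=\begin{cases}X_i&\text{if }X_i\in B\\ x_o&\text{otherwise.}\end{cases}$$

**Lemma 1** *If (1) holds, then for every finite $B\subseteq S$ and every $n$,*
$$H(Y^n)-|B|\log(n+1)\le H(Z^n)\le H(\tilde X^n).$$

*Proof of Lemma 1:*
For $b\in B$, let $L_b\in\{0,1,\dots,n\}$ be the label that $b$ receives in $Z^n$, with $L_b=0$ if $b$ does not occur in $X^n$. For $i\le n$, we have $Y_i=b$ exactly when $Z_i=L_b$. Thus $Y^n$ is a function of $Z^n$ and $(L_b)_{b\in B}$. The latter takes at most $(n+1)^{|B|}$ values, which gives the left inequality.

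By (1), with probability one, for all $i\ne j$ we have $X_i=X_j$ exactly when $\tilde X_i=\tilde X_j\ne x_o$. A pattern depends only on which entries are equal, so $Z^n$ is almost surely a function of $\tilde X^n$. This gives the right inequality. □

Dividing by $n$ and letting $n\to\infty$ with $B$ fixed, we obtain
$$H(\mathbf Y)\le\liminf_{n\to\infty}\frac{H(Z^n)}n\le\limsup_{n\to\infty}\frac{H(Z^n)}n\le H(\tilde{\mathbf X}). \tag{2}$$
Now let $B$ increase to $S$ through finite sets, written $B\uparrow S$. The function $\varphi(t)=t\log(1/t)$ is nonnegative and continuous on $[0,1]$, so
$$H(Y_1)=\sum_{b\in B}\varphi(p_b)+\varphi\big(\Pr\{X_1\notin B\}\big)\ \longrightarrow\ H(\tilde X_1)\in[0,\infty]. \tag{3}$$

*Proof of Theorem 1:*
By independence and Fubini's theorem, the probability in (1) equals $\mathbb E\big[p_{X_i}\mathbb 1_{\{X_i\notin S\}}\big]=0$, so (2) holds. Since $\mathbf Y$ and $\tilde{\mathbf X}$ are i.i.d., the two ends of (2) are $H(Y_1)$ and $H(\tilde X_1)$. Let $B\uparrow S$ and apply (3). □

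## 3 Processes with Memory

**Theorem 2** *Let $\mathbf X$ be a stationary process on an arbitrary alphabet. If (1) holds and $H(\tilde X_1)<\infty$, then*
$$H(\mathbf Z)=H(\tilde{\mathbf X}).$$

*Proof of Theorem 2:*
For every finite $B\subseteq S$,
$$H(\tilde X^n)-H(Y^n)\stackrel{(a)}{=}H(\tilde X^n\mid Y^n)\stackrel{(b)}{\le}\sum_{i=1}^nH(\tilde X_i\mid Y_i)\stackrel{(c)}{=}n\big[H(\tilde X_1)-H(Y_1)\big].$$
Here $(a)$ holds because $Y_i$ is a function of $\tilde X_i$, $(b)$ is the chain rule with some conditioning dropped, and $(c)$ uses stationarity and the case $n=1$ of $(a)$. Hence
$$0\le H(\tilde{\mathbf X})-H(\mathbf Y)\le H(\tilde X_1)-H(Y_1).$$
By (3), the right side tends to zero as $B\uparrow S$, so the two ends of (2) meet. □

This completes the proof of the formula. It remains to check that the hypotheses of Theorems 3 and 4 of [2] imply those of Theorem 2. Both of those theorems also assume ergodicity, which we will not need.

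### A Discrete Alphabets

**Corollary 1** *If $\mathbf X$ is a stationary process on a countable alphabet and $H(\mathbf X)<\infty$, then $H(\mathbf Z)=H(\mathbf X)$.*

*Proof of Corollary 1:*
Almost surely every $X_i$ lies in $S$, so (1) holds and $\tilde{\mathbf X}=\mathbf X$. Since $H(\mathbf X)<\infty$, some $H(X^n)$ is finite, and hence so is $H(X_1)$. Apply Theorem 2. □

This contains [2, Theorem 3] and its special case for Markov processes of any order [2, Theorem 2].

### B Uncountable Alphabets

For a stationary process on $\mathbb R$, repetitions are described in [2] by the set $R=\{x:r(x)>0\}$, where
$$r(x)=\Pr\{X_j=X_1\text{ for some }j\ge2\mid X_1=x\}.$$
Let $P_1\ge P_2\ge\cdots$ be the probabilities of the points of $S$.

**Corollary 2** *Let $\mathbf X$ be a stationary process on $\mathbb R$ with $\Pr\{X_1\in R\}=\Pr\{X_1\in S\}$. If $\sum_i\varphi(P_i)<\infty$, then $H(\mathbf Z)=H(\tilde{\mathbf X})$. The sum is finite, in particular, if $S$ is finite or if $P_i=o(i^{-\beta})$ for some $\beta>1$.*

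*Proof of Corollary 2:*
If some $x\in S$ had $r(x)=0$, then by stationarity the events $\{X_i=x\}$, $i\ge1$, would be disjoint up to null sets and would all have probability $p_x>0$. This is impossible, so $S\subseteq R$. The hypothesis now gives $\Pr\{X_1\in R\setminus S\}=0$. By stationarity, for $i<j$,
$$\Pr\{X_i=X_j,\ X_i\notin S\}\le\mathbb E\big[r(X_1)\mathbb 1_{\{X_1\notin S\}}\big]=0,$$
which is (1). Also $H(\tilde X_1)=\sum_i\varphi(P_i)+\varphi(\Pr\{X_1\notin S\})<\infty$, so Theorem 2 applies.

Finally, $\varphi$ is increasing near zero. Thus $P_i=o(i^{-\beta})$ gives $\varphi(P_i)\le\beta i^{-\beta}\log i$ for large $i$, and this is summable when $\beta>1$. □

Corollary 2 contains [2, Theorem 4], and it also covers point masses that satisfy none of these polynomial bounds.

**Example 2** *Take any stationary process on $\{2,3,\dots\}$ whose marginal is proportional to $1/(k\log^3k)$. Independently at each time, with probability $1/2$, replace the symbol by a fresh uniform variable on $[0,1]$. The resulting process satisfies (1), and $H(\tilde X_1)<\infty$ because $\sum_k 1/(k\log^2k)$ converges. Hence $H(\mathbf Z)=H(\tilde{\mathbf X})$, although $i^\beta P_i\to\infty$ for every $\beta>1$.*

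Neither (1) nor the finiteness of $H(\tilde X_1)$ can simply be deleted from Theorem 2. For (1), see [2, Example 7]. For finiteness, let $X_i=W$ for all $i$, where $W$ is discrete with infinite entropy. Then $H(\tilde{\mathbf X})=\infty$, while the pattern is constant.

## 4 Growth Rates

The remaining theorem of [2], Theorem 5, is separate from the entropy rate formula. It provides, for each $\delta>0$, an i.i.d. process for which $H(Z_n\mid Z^{n-1})/(\log n)^{1-\delta}\to\infty$. Precise block entropy asymptotics for the sources used there are given in [6]. We keep the first step of [2], which is to condition on the source itself. A slightly heavier tail then shortens the calculation and serves for all $\delta$ at once.

**Theorem 3** *There are an i.i.d. process and a constant $c'>0$ such that, for all large $n$,*
$$H(Z_{n+1}\mid Z^n)\ge \frac{c'\log n}{(\log\log n)^2}.$$

*Proof of Theorem 3:*
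For integers $x\ge3$, let
$$p_x=\frac{c}{x\log x\,(\log\log x)^2}.$$
The series converges by the integral test, and $c$ is chosen to make its sum one. Given $X^n$, each symbol $x$ that has appeared has its own label, and $Z_{n+1}$ equals that label with probability $p_x$. Therefore
$$H(Z_{n+1}\mid Z^n)\ge H(Z_{n+1}\mid X^n)\ge\sum_x\big[1-(1-p_x)^n\big]\varphi(p_x).$$
For large $n$, every integer $x\in[n^{1/4},n^{1/2}]$ satisfies $1/n\le p_x\le1/x$. For these $x$ the bracket is at least $1-e^{-1}$, and
$$\varphi(p_x)\ge p_x\log x\ge\frac{c}{x(\log\log n)^2}.$$
The sum of $1/x$ over this range is $(\tfrac14+o(1))\log n$, which proves the claim. □

## 5 Conclusion

A pattern, together with $O(\log n)$ further bits, determines all occurrences of any fixed finite set of symbols. This observation and a one-letter approximation give the formula $H(\mathbf Z)=H(\tilde{\mathbf X})$ in every setting in which it is established in [2]. They also show that it holds for every stationary process whose point masses have finite entropy and whose other values do not repeat.

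[^1]: Logarithms are natural, and $U^n=(U_1,\dots,U_n)$. As in [2], the entropy rate is the per-symbol block entropy $H(\mathbf U)=\lim_n H(U^n)/n\in[0,\infty]$. For a discrete stationary process the limit exists by subadditivity. For $\mathbf Z$, its existence is part of what we prove. The diagonal of $\mathcal A\times\mathcal A$ is taken to be measurable, so that the pattern is a measurable function of the string; this is automatic for countable alphabets and for $\mathbb R$. The elementary entropy inequalities we use can be found in [1, Chapter 2].

[^2]: The account of [4] given here rests on the summary in [5] and, for its method, on recollection. It has not been checked against the text of [4]. No result of [2]–[7] is used in our proofs.
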